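\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\al{\alpha}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\Om{\Omega}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\maj{\operatorname{maj}}
\def\dinv{\operatorname{dinv}}
\def\inv{\operatorname{inv}}
\def\lev{\operatorname{lev}}
\def\lab{\operatorname{lab}}
\def\ev{\operatorname{ev}}
\def\sgn{\operatorname{sgn}}
\def\sh{\operatorname{sh}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\title{The stable characters of fusion products and the dominance conjecture of Bergeron, Garsia, Haiman, and Tesler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

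\begin{abstract}
We prove that every positive power of the operator $\nabla$ reverses the natural inequalities between the stably graded characters of fusion products of exterior powers. This settles the conjecture of Bergeron, Garsia, Haiman, and Tesler (1999) that the $\nabla$-images of Hall--Littlewood polynomials are monotone in the dominance order.
\end{abstract}

\section{Introduction. Stable characters of fusion products and the operator $\nabla$}

The grading of a fusion product has a distinguished normalization, in which different fusion products can be compared degree by degree. For $\mathfrak{sl}_2$, it was described combinatorially by Tsilevich and Vershik \cite{TV}. Using the Schur--Weyl duality and Kedem's theorem \cite{Kedem}, they identified the grading of the fusion product of $2m$ copies of $\C^2$ with the major index of two-row Young tableaux. Then they passed to the stable major index $m^2-\maj$, which is preserved by the embeddings of consecutive fusion products.

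The same normalization exists for the fusion product of the exterior powers $\Lambda^{\mu_1}\C^N,\ldots,\Lambda^{\mu_l}\C^N$, where $\mu$ is any partition. It gives the character
\beq\label{W}
W_\mu=q^{-n(\mu)}\sum_\la K_{\la\mu}(q)\,s_{\la'},\qquad n(\mu)=\sum_i(i-1)\mu_i,
\eeq
where $K_{\la\mu}(q)$ is the Kostka--Foulkes polynomial. These fusion products are nested Demazure submodules of a level~1 module (see \cite{CL}). Accordingly, $W_\nu-W_\mu$ is Schur positive whenever $\mu\ge\nu$ in the dominance order.

Let $\nabla$ be the operator that multiplies the modified Macdonald polynomial $\widetilde H_\mu(X;q,t)$ by $q^{n(\mu')}t^{n(\mu)}$. We have $W_\mu=\omega\widetilde H_\mu(X;0,1/q)$, and $\nabla$ is symmetric in $q$ and $t$. So Conjecture~III of Bergeron, Garsia, Haiman, and Tesler \cite{BGHT} takes the following form:
{\it for partitions $\mu\ge\nu$ of the same size, the Schur coefficients of
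$$
\mbox{\rm(a)}\quad\nabla W_\mu\qquad\mbox{and}\qquad\mbox{\rm(b)}\quad\nabla W_\mu-\nabla W_\nu
$$
lie in $\N[q,t]$.} Thus (b) predicts that $\nabla$ reverses all the inequalities coming from the embeddings of fusion products.

This is one of a series of positivity conjectures on $\nabla$ stated in \cite{BGHT}. The one for Schur functions was proved by Blasiak, Haiman, Morse, Pun, and Seelinger \cite{BHMPS}, by establishing the formula of Loehr and Warrington \cite{LW}. The signed Schur positivity of $\nabla m_\mu$ was recently proved by Qiu and Zhang \cite{QZ}. Part~(a) follows from the work of Haglund, Morse, and Zabrocki \cite{HMZ}, the compositional shuffle theorem \cite{CM}, and the positivity of LLT polynomials \cite{GH}. These results do not directly give~(b); see Sec.~\ref{sec:ex}. The latest work on the Hall--Littlewood conjectures known to us is that of Qu \cite{Qu}, which treats partitions with two columns.
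{\it Our purpose is to prove~{\rm(b)} for {\bf all} pairs $\mu\ge\nu$, and with $\nabla$ replaced by any of its positive powers.}

The plan resembles that of \cite{TV}: one realizes the grading by a combinatorial statistic that changes in a controlled way when a tensor factor is added, normalizes it, and compares neighboring fusion products. Here standard tableaux are replaced by labeled Dyck paths, regarded as monomials in $q$-commuting variables, and adding a tensor factor becomes a multiplication (Proposition~\ref{prop:words}). In the stable normalization, the difference of two neighboring characters then involves only two adjacent factors. The key identity (Proposition~\ref{prop:key}) expresses this difference as a positive sum over nested paths, {\it and it does so inside the noncommutative algebra, so that it can be multiplied by the remaining factors.}

Several tools are borrowed. The analysis of pairs of chains and the cancellation in the proof of Proposition~\ref{prop:key} adapt arguments of Gasharov \cite{Gas} and Shareshian and Wachs \cite{SW}; for their noncommutative form, see \cite{Hwang,BEPS}. The idea of reaching the Loehr--Warrington formula through a determinant of chains in a poset is due to Kim and Oh \cite{KO}. We prove all the statements of this kind that we need. The two deep results used without proof are the compositional shuffle theorem \cite{CM,Mellit} and the positivity theorem of \cite{GH}.

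In Sec.~\ref{sec:main} we fix the notation and state Theorem~\ref{th:main}. Its proof occupies Sec.~\ref{sec:proof}. In Sec.~\ref{sec:more} we extend the result to parabolic Hall--Littlewood polynomials, derive some corollaries, and compute examples.

\smallskip
{\it Throughout the paper, $k\ge1$ is a fixed integer, the power of $\nabla$, and $\N=\{0,1,2,\ldots\}$. The original conjecture requires only $k=1$.}

\section{The main theorem}\label{sec:main}

\subsection{Stable characters, LLT polynomials, and the statement of the theorem}

We consider symmetric functions in $X=(x_1,x_2,\ldots)$ over $\Q(q,t)$ and use plethystic notation, with $\Om[zX]=\sum h_az^a$ and $\Om[-zX]=\sum e_a(-z)^a$. Define operators $B_a$ and $C_a$, $a\in\Z$, by
\begin{align*}
B(z)f&=\sum_a(-z)^aB_af=\Om[-zX]\,f[X+(1-q)/z],\\
C(z)f&=\sum_a(-q)^{a-1}z^aC_af=\Om[zX]\,f[X+(q^{-1}-1)/z].
\end{align*}

\begin{definition}
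The stable character associated with a sequence $\al\in\N^l$ is
$$
W_\al=q^{-n(\al)}B_{\al_1}\cdots B_{\al_l}1,\qquad n(\al)=\sum_i(i-1)\al_i .
$$
\end{definition}

The operators $\omega B_a\omega$ are Jing's creation operators for the Hall--Littlewood polynomials \cite{Jing}, so for partitions this definition agrees with~\eqref{W}. Since $B_a1=e_a$, we have $W_{(n)}=e_n$, and zeros at the end of $\al$ do not affect $W_\al$.

By a {\it skew diagram} we mean a finite set $\theta\subset\Z^2$ that is convex for the coordinatewise order. The {\it content} of a cell $(j,i)$ is $j-i$. A {\it tableau} on $\theta$ is a labeling of its cells by positive integers that increases strictly in $j$ and weakly in $i$. Let $T$ be a tuple of tableaux on skew diagrams $\theta_1,\ldots,\theta_m$. An {\it inversion} of $T$ is a pair of cells $c\in\theta_s$, $c'\in\theta_{s'}$ with $T(c)>T(c')$ such that either $s<s'$ and the contents are equal, or $s>s'$ and the content of $c$ exceeds that of $c'$ by~$1$. The corresponding {\it LLT polynomial} is $\sum_Tq^{\inv(T)}x^T$; see \cite{HHL}. By the theorem of Grojnowski and Haiman \cite{GH}, {\it the Schur coefficients of every LLT polynomial lie in $\N[q]$.}

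\begin{definition}
A symmetric function is LLT-positive if it is a finite linear combination of LLT polynomials with coefficients in $\N[q^{\pm1},t]$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\mu\ge\nu$ be partitions of the same size, and let $k\ge1$. Then $\nabla^kW_\nu$ and $\nabla^kW_\mu-\nabla^kW_\nu$ are LLT-positive, and their Schur coefficients lie in $\N[q,t]$.
\end{theorem}

\smallskip\noindent{\bf Remarks. 1.}
The inductive system of \cite{TV} corresponds to the chain of two-column partitions, restricted to two variables:
$$
W_{(2^{n-m},1^{2m})}(x_1,x_2)=q^{n-n^2}(x_1x_2)^{n-m}\sum_\tau q^{-(m^2-\maj\tau)}s_{\sh\tau}(x_1,x_2),
$$
where $\tau$ ranges over the standard tableaux with $2m$ cells and at most two rows.

\medskip\noindent{\bf 2.}
The LLT expansions obtained below are explicit and do not depend on \cite{GH}. That theorem is needed only to pass from them to Schur coefficients.

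\section{Proof of the main theorem}\label{sec:proof}

\smallskip\noindent{\bf 1. The algebra of words and the shuffle theorem.}
We work with $N$ variables $x_1,\ldots,x_N$, where $N$ is not less than the degree of the symmetric functions under consideration. A {\it letter} is a real number of the form
$$
u=a+1-\frac{\ell}{N+1},\qquad a\in\N,\quad \ell\in\{1,\ldots,N\}.
$$
We call $a=\lev u$ its {\it level} and $\ell=\lab u$ its {\it label}. Write $u\prec v$ if $v\ge u+k$. This means that either $\lev v>\lev u+k$, or $\lev v=\lev u+k$ and $\lab v\le\lab u$. A {\it chain} is a finite, possibly empty, set of letters totally ordered by $\prec$. It contains at most one letter of level~$0$.

For letters $u,v$ with $p=\lev u-\lev v$, put
\beq\label{d}
d(u,v)=\begin{cases}
k-1+p+[\lab u<\lab v],&-k<p\le0,\\
k-p+[\lab u>\lab v],&0<p\le k,\\
0&\mbox{otherwise},
\end{cases}
\eeq
where a bracket equals $1$ if the inequality holds and $0$ if not. Set $\dinv(u_1\ldots u_n)=\sum_{i<j}d(u_i,u_j)$. It follows from~\eqref{d} that $d(u,v)=d(v,u)+1$ if $0<u-v<k$, and $d(u,v)=d(v,u)=0$ if $u-v\ge k$.

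Let $\A$ be the $\Q(q)$-algebra with generators $y_u$, indexed by letters, and relations
$$
y_uy_v=q\,y_vy_u\quad(0<u-v<k),\qquad y_uy_v=y_vy_u\quad(u-v\ge k).
$$
We allow infinite sums of monomials of bounded length; there are only finitely many monomials of given length and total level. By the above properties of $d$, the formula
$$
\ev(y_{u_1}\cdots y_{u_n})=q^{\dinv(u_1\ldots u_n)}\prod_{i=1}^nt^{\lev u_i}x_{\lab u_i}
$$
defines a linear map $\ev:\A\to\Q(q)[x_1,\ldots,x_N][[t]]$. It is not multiplicative. Denote by $\si$ the automorphism of $\A$ that multiplies the generators of level~$0$ by $q$ and fixes the others.

A {\it Dyck word} is either the empty word or a word $u_1\ldots u_n$ with $\lev u_1=0$ and $u_i\not\prec u_{i+1}$ for all $i$. In other words, it is a labeled Dyck path in the $kn\times n$ rectangle, recorded by its area sequence and its labels. Cut such a word before each letter of level~$0$. The lengths of the nonempty pieces form a composition of $n$, called its {\it type}. Let $D_\ga\in\A$ be the sum of $y_{u_1}\cdots y_{u_n}$ over the Dyck words of type $\ga=(\ga_1,\ldots,\ga_l)$, and let $C_\ga=C_{\ga_1}\cdots C_{\ga_l}1$. The compositional shuffle theorem says that
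\beq\label{shuffle}
\nabla^kC_\ga=\ev(D_\ga).
\eeq
For $k=1$, this was conjectured in \cite{HMZ} and proved by Carlsson and Mellit \cite{CM}. For general $k$, it is the case of the $kn\times n$ rectangle of the conjecture of \cite{BGLX}, proved by Mellit \cite{Mellit}. The operators attached to this slope are the $\nabla^k$-conjugates of multiplication operators (cf.\ \cite[Proposition~2.3]{QZ}). In the language of \cite{BGLX}, the brackets in~\eqref{d} add up to $\operatorname{tdinv}$, and the other terms add up to the $\dinv$ of the path minus $\operatorname{maxtdinv}$; see also \cite[Sec.~6]{HHLRU}.

Let $F_a=\sum_{\ga\models a}D_\ga$ be the sum over all Dyck words of length $a$, so that $F_0=1$. For $\al\in\N^l$, put
\beq\label{Fal}
F_\al=\si^{l-1}(F_{\al_l})\cdots\si(F_{\al_2})\,F_{\al_1}.
\eeq
The following proposition restates a computation from \cite{HMZ} in terms of $\A$.

\begin{proposition}\label{prop:words}
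For every $\al\in\N^l$, we have $\nabla^kB_{\al_1}\cdots B_{\al_l}1=\ev(F_\al)$.
\end{proposition}

\begin{proof}
We use two identities from \cite{HMZ}: $e_a=\sum_{\delta\models a}C_\delta$, and $B_aC_b=qC_bB_a$ for $a+b>0$. Since we need the second one also for $a=0$, we recall its proof. The definitions give
$$
\bigl(B(z)C(w)-qC(w)B(z)\bigr)f=(1-q)\sum_{j\in\Z}(w/z)^j\cdot f[X+(q^{-1}-q)/z],
$$
and the right-hand side has no terms of positive total degree in $z,w$.

Hence, for $a\ge0$ and a composition $\ga$ with $m$ parts,
$$
B_aC_\ga=q^m\sum_{\delta\models a}C_{\ga\delta},\qquad\mbox{while}\qquad \si(D_\ga)F_a=q^m\sum_{\delta\models a}D_{\ga\delta},
$$
where $\ga\delta$ is the concatenation. The second formula holds because a letter of level~$0$ may follow any letter in a Dyck word. By induction on $l$, there are $m_\ga\in\N[q]$ such that $B_{\al_1}\cdots B_{\al_l}1=\sum m_\ga C_\ga$ and $F_\al=\sum m_\ga D_\ga$. It remains to apply~\eqref{shuffle}.
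\end{proof}

\smallskip\noindent{\bf 2. The positive cone.}
Given a map $T$ from a finite subset of $\Z^2$ to the set of letters, let $y_T$ be the product of the $y_{T(j,i)}$ taken in the {\it reading order}: by increasing $j$, and for equal $j$ by decreasing $i$. Let $\theta$ be a skew diagram and $g$ be an integer such that $k(j-i)\ge g$ on $\theta$. Put
$$
L_{\theta,g}=\sum_Ty_T,
$$
where $\lev T(j,i)=k(j-i)-g$ and the labels of $T$ form a tableau on $\theta$. Denote by $\A^+$ the set of finite linear combinations, with coefficients in $\N[q^{\pm1}]$, of products of such elements (including the empty product). It is closed under addition, multiplication, and $\si$.

\begin{lemma}\label{l:llt}
If $f\in\A^+$, then $\ev(f)$ is LLT-positive.
\end{lemma}

\begin{proof}
Let $f=L_{\theta_1,g_1}\cdots L_{\theta_m,g_m}$. The levels of all cells are fixed, so we only need to see how $\dinv$ depends on the labels.

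Suppose that $c=(j,i)$ precedes $c'=(j',i')$ in the same diagram. By~\eqref{d}, this pair can contribute only if $(j-i)-(j'-i')\in\{0,1\}$. Then $j<j'$ and $i<i'$, so the label of $c$ is always smaller than that of $c'$. Thus the contribution is constant.

For $c\in\theta_s$, put $\rho(c)=\lev c+s/(m+1)$. By~\eqref{d}, the pairs of cells from different diagrams contribute a constant plus the number of pairs $(c,c')$ such that
\beq\label{attack}
0<\rho(c)-\rho(c')<k\qquad\mbox{and}\qquad\lab c>\lab c'.
\eeq
Translate each $\theta_s$ so that the level of each of its cells is $k$ times the content plus a constant $\varepsilon_s\in\{0,\ldots,k-1\}$. Then reorder the diagrams by decreasing $\varepsilon_s+s/(m+1)$. Now~\eqref{attack} is exactly the definition of an inversion. So $\ev(f)$ is a monomial in $q,t$ times an LLT polynomial.
\end{proof}

\smallskip\noindent{\bf 3. Pairs of chains.}
For a chain $J$, let $y_J$ be the product of the (commuting) generators $y_u$, $u\in J$. For a set of letters $U$, put
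$$
A_U(z)=\sum_{J\subset U}(-z)^{|J|}y_J,
$$
the sum being over chains. We write $A(z)$ if $U$ consists of all letters and $A'(z)$ if it consists of the letters of positive level. Let $\bar A=A-A'$. Then $\si A'=A'$ and $\si A=A'+q\bar A$.

\begin{lemma}\label{l:chains}
{\rm(i)} For every $U$, the coefficients of $A_U(z)$ commute with each other.

{\rm(ii)} There exist series $O,E\in\A[[z,w]]$, symmetric in $z$ and $w$, such that
$$
A'(z)\bar A(w)=wO+qE,\qquad \bar A(w)A'(z)=wO+E.
$$

{\rm(iii)} The series $F(z)=\sum_{a\ge0}F_az^a$ is equal to $A'(z)A(z)^{-1}$.
\end{lemma}

\begin{proof}
(i) In $A_U(z)A_U(w)$, collect the pairs of chains $(I,J)$ with a given multiset union. Join two elements of this multiset if their distance is less than $k$. The resulting graph is bipartite, so it has no triangles. Therefore, each of its components is either a repeated letter or a path $u_1<\ldots<u_p$ in which only consecutive elements are joined. To choose $(I,J)$ means to distribute each path alternately between $I$ and $J$.

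The product $y_Iy_J$ equals the increasing product of the same generators times $q^e$, where $e$ is the number of edges in the paths whose larger end lies in $I$. So, up to a common sign, a repeated letter has weight $zw$, and the weights of a path are as follows:
$$
\begin{array}{c|cc}
&u_1\in I&u_1\in J\\ \hline
p=2s+1&(qzw)^sz&(qzw)^sw\\
p=2s&q^{s-1}(zw)^s&q^s(zw)^s
\end{array}
$$
The sum in each row is symmetric in $z$ and $w$, which proves~(i).

(ii) Only multisets with exactly one element of level~$0$ contribute. This element is the vertex $u_1$ of the lowest path, and it must belong to the chain coming from $\bar A$. The other components give a symmetric factor, the same for both products. If the lowest path has $2s+1$ vertices, then its weight is $(qzw)^sw$ in both products. If it has $2s$ vertices, then its weight is $q^s(zw)^s$ in the first product and $q^{s-1}(zw)^s$ in the second one.

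(iii) The terms of $F(z)A(z)$ are indexed by pairs consisting of a Dyck word and a chain. If the smallest letter of the chain can be appended to the word so that it remains a Dyck word, move it there. Otherwise, if the word is nonempty, move its last letter to the chain. This is a sign-reversing involution preserving the monomial. Its fixed points are the pairs in which the word is empty and the chain has no letter of level~$0$. Hence $F(z)A(z)=A'(z)$.
\end{proof}

By (i) and (ii),
$$
(z-qw)A'(z)A(w)=(z-w)\,\si A(w)\,A'(z)+(1-q)w\,A'(w)A(z),
$$
as one sees by comparing the coefficients of $A'(z)A'(w)$, $O$, and $E$. Multiply this by $\si A(w)^{-1}$ on the left and by $A(z)^{-1}A(w)^{-1}$ on the right. We obtain
\beq\label{exch}
(z-qw)\,\si A(w)^{-1}F(z)=(z-w)F(z)A(w)^{-1}+(1-q)w\,\si A(w)^{-1}F(w).
\eeq
Here and below, $\si$ applies only to the symbol that follows it. Note that the last term of~\eqref{exch} does not depend on $z$.

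\smallskip\noindent{\bf 4. Normal ordering.}
Call $\ga\in\N^r$ {\it admissible} if $\ga_i\ge i-1$ for all $i$. Let $R_{ij}$ be the raising operator, which adds $1$ to the $i$th subscript and subtracts $1$ from the $j$th one. For admissible $\ga$, put
\beq\label{S}
S_\ga=\prod_{i<j}(1-qR_{ij})\,F_\ga .
\eeq
All subscripts occurring in the expansion of~\eqref{S} are nonnegative. Consider the series
$$
G(z_1,\ldots,z_r)=A'(z_1)\cdots A'(z_r)\,A(z_1)^{-1}\cdots A(z_r)^{-1}=\sum_{\al\in\N^r}G_\al z^\al .
$$
It is symmetric by Lemma~\ref{l:chains}(i). We set $G_\al=0$ for $\al\notin\N^r$, and write $[z^\ga]$ for the coefficient of $z^\ga$.

\begin{lemma}\label{l:normal}
For admissible $\ga$,
$$
S_\ga=[z^\ga]\prod_{i<j}\Bigl(1-\frac{z_j}{z_i}\Bigr)\,G(z_1,\ldots,z_r)=\sum_{\pi\in{\mathfrak S}_r}\sgn(\pi)\,G_{(\ga_i-i+\pi(i))_{i}}.
$$
In particular, $S_{(a,a+1)}=0$ for all $a\ge0$.
\end{lemma}

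\begin{proof}
The second equality is the expansion of the Vandermonde determinant. We prove the first one by induction on $r$; the case $r=1$ is Lemma~\ref{l:chains}(iii). By definition,
$$
S_\ga=[z^\ga]\prod_{i<j}\Bigl(1-\frac{qz_j}{z_i}\Bigr)\,\si^{r-1}F(z_r)\cdots\si F(z_2)\,F(z_1).
$$
The sequence $(\ga_2,\ldots,\ga_r)$ remains admissible if some of its entries are decreased by~$1$. So we may expand the factors with $i=1$ and apply the induction hypothesis to each term. This gives
$$
S_\ga=[z^\ga]\prod_{2\le i<j}\Bigl(1-\frac{z_j}{z_i}\Bigr)\prod_{j\ge2}\Bigl(1-\frac{qz_j}{z_1}\Bigr)\,\si G(z_2,\ldots,z_r)\,F(z_1).
$$
Now use~\eqref{exch} to move $F(z_1)$ to the left through the $r-1$ factors $\si A(z_j)^{-1}$. We get
$$
\prod_{j\ge2}(z_1-qz_j)\,\si G(z_2,\ldots,z_r)\,F(z_1)=\prod_{j\ge2}(z_1-z_j)\,G(z_1,\ldots,z_r)+P,
$$
where each summand of $P$ depends on $z_1$ only through $r-2$ linear factors. Hence $z_1^{1-r}P$ contains only negative powers of $z_1$, and it does not contribute because $\ga_1\ge0$.
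\end{proof}

\smallskip\noindent{\bf 5. The key identity.}
Let $\la=(\la_1\ge\ldots\ge\la_r>0)$ be an admissible partition, i.e., $\la_r\ge r-1$. Put
$$
M=\la_1+r,\qquad j_i=\la_1-\la_i+2i-1,\qquad \Theta_\la=\{(j,i):1\le i\le r,\ j_i<j\le M\}.
$$
Thus $j_1=1$, $j_{i+1}\ge j_i+2$, and $j_r\le M$.

\begin{definition}
A $\la$-nest is a map $T$ from $\Theta_\la$ to the set of letters that satisfies the following conditions whenever the cells involved exist:
\begin{itemize}
\item[\rm(N1)] $T(j,i+1)\prec T(j,i)$;
\item[\rm(N2)] $T(j,i)\not\prec T(j+1,i)$;
\item[\rm(N3)] $\lev T(j_i+1,i)=0$;
\item[\rm(N4)] $\lev T(j_{i},i-1)>0$.
\end{itemize}
Denote by $\varkappa(T)$ the sum of $\#\{h:j_h>j\}$ over the cells $(j,i)$ of level~$0$.
\end{definition}

For fixed $i$, the letters $T(j,i)$ form a Dyck word. So there are finitely many $\la$-nests, and they are a version of the nested labeled paths of \cite{LW}.

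\begin{proposition}\label{prop:key}
In the algebra $\A$,
\beq\label{key}
(-1)^{\binom r2}S_\la=\sum_{T}q^{\varkappa(T)}y_T,
\eeq
where the sum is over all $\la$-nests. This element belongs to $\A^+$.
\end{proposition}

\begin{proof}
{\it A determinant.} Adjoin to $\A$ Grassmann variables $\xi_1,\ldots,\xi_M$ that commute with $\A$ and are fixed by $\si$. Put $\xi_p=0$ for $p>M$. For a series $f=\sum f_pz_1^{p_1}\cdots z_s^{p_s}$ with all exponents positive, let $\langle f\rangle=\sum f_p\,\xi_{p_1}\cdots\xi_{p_s}$; for $s=2$ we write $z,w$ instead of $z_1,z_2$. Interchanging two variables changes the sign of $\langle f\rangle$, so $\langle f\rangle=0$ if $f(z,w)$ is symmetric. For $b\ge1$, put
$$
\psi_b=\langle z^bA(z)\rangle,\qquad\psi'_b=\langle z^bA'(z)\rangle,\qquad\bar\psi_b=\psi_b-\psi'_b .
$$
By Lemma~\ref{l:chains}(i), the $\psi_b$ anticommute and have zero squares. The same is true for the $\si\psi_b$ and for the $\psi'_b$.

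We claim that for $b<c$,
\beq\label{psi}
\psi'_c\psi_b+\si\psi_b\,\psi'_c=(q^{-1}-1)\sum_{b<i<c}\si\psi_i\,\psi'_{b+c-i}.
\eeq
Indeed, by Lemma~\ref{l:chains}(ii) the left-hand side is
$$
\psi'_c\bar\psi_b+q\bar\psi_b\psi'_c=-\langle z^bw^c(zO+qE)\rangle+q\langle z^bw^c(zO+E)\rangle=(q-1)\langle z^{b+1}w^cO\rangle .
$$
Put $h=\sum_{b<i<c}z^iw^{b+c-i}$. Both $h$ and $zh+z^{b+1}w^c$ are symmetric. Hence the sum in the right-hand side equals
$$
\langle h\,(A'(z)A'(w)+qzO+qE)\rangle=q\langle zhO\rangle=-q\langle z^{b+1}w^cO\rangle,
$$
and~\eqref{psi} follows.

Use~\eqref{psi} to move $\psi'_c$ through $\psi_{c-1},\psi_{c-2},\ldots,\psi_1$, in this order. At each step, the right-hand side of~\eqref{psi} is annihilated by the factors $\si\psi_i$ already standing on the left. Reversing the order of the $\psi_i$ on both sides of the result, we obtain
\beq\label{block}
\psi'_c\,\psi_1\cdots\psi_{c-1}=(-1)^{c-1}\si(\psi_1\cdots\psi_{c-1})\,\psi'_c .
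\eeq

Let $L=\la_1$ and $b_i=L+i-\la_i$. By admissibility, $1=b_1<\ldots<b_r\le L+1$. We compute the element
$$
Z=\psi'_{b_1}\cdots\psi'_{b_r}\,\psi_1\cdots\psi_L
$$
in two ways. First, the definition of $G$ gives
$$
\psi'_{b_1}\cdots\psi'_{b_r}=\sum_\al G_\al\,\psi_{b_1+\al_1}\cdots\psi_{b_r+\al_r}.
$$
A term of this sum survives in $Z$ only if $b_i+\al_i=L+\pi(i)$ for some $\pi\in{\mathfrak S}_r$. Since $\psi_1\cdots\psi_M=\xi_1\cdots\xi_M$, Lemma~\ref{l:normal} yields
$$
Z=(-1)^{rL}S_\la\,\xi_1\cdots\xi_M .
$$

Second, using~\eqref{block} and its images under powers of $\si$, move $\psi'_{b_r},\ldots,\psi'_{b_1}$ in turn to the right. Each $\psi'_{b_i}$ stops just before the unprimed factor with subscript $b_i$, or at the end if $b_i=L+1$. Since $(\psi'_{b_i})^2=0$, in the factor following it we may replace $\psi_{b_i}$ by $\bar\psi_{b_i}$. Thus
$$
Z=(-1)^{\sum(b_i-1)}\chi_1\cdots\chi_M,\qquad\sum_i(b_i-1)=rL+\binom r2-|\la| .
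$$
Here $\chi_j$ is the image of $\psi'_{\beta_j}$, $\bar\psi_{\beta_j}$, or $\psi_{\beta_j}$ under $\si^{s_j}$, and we call $j$ {\it primed}, {\it barred}, or {\it plain} accordingly. The primed positions are the $j_i$, the barred ones are the $j_i+1\le M$, and $s_j=\#\{h:j_h>j\}$. We have $\beta_1=1$. Further, $\beta_{j+1}=\beta_j$ if $j$ is primed, and $\beta_{j+1}=\beta_j+1$ otherwise.

Expand the product. Each nonzero term contains $\sum_j(j-\beta_j)=|\la|$ letters, so comparing the two expressions for $Z$ gives
\beq\label{signed}
(-1)^{\binom r2}S_\la=\sum\sgn(\tau)\,\si^{s_1}(y_{J_1})\cdots\si^{s_M}(y_{J_M}).
\eeq
The sum is over the tuples of chains $(J_1,\ldots,J_M)$ with the following properties: the numbers $\tau_j=\beta_j+|J_j|$ form a permutation $\tau$ of $1,\ldots,M$; the chain $J_j$ has no letter of level~$0$ if $j$ is primed; and it has one if $j$ is barred.

\smallskip
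{\it The cancellation.} Write the letters of $J_j$ as $u_j(\beta_j+1)\prec\ldots\prec u_j(\tau_j)$, and put $u_j(p)=+\infty$ for $p>\tau_j$. A {\it defect} is a pair $(j,p)$ such that
$$
j<M,\qquad\beta_j<p\le\tau_j,\qquad u_j(p)\prec u_{j+1}(p+1).
$$
If a tuple has defects, choose the one with the smallest $p$ and, for this $p$, the largest $j$. We claim that
\beq\label{head}
\mbox{either}\quad p=\beta_{j+1},\qquad\mbox{or}\quad p>\beta_{j+1}\ \mbox{ and }\ u_{j+1}(p)<u_j(p).
\eeq
If $p>\beta_j+1$, then $(j,p-1)$ is not a defect, whence $u_{j+1}(p)<u_j(p-1)+k\le u_j(p)$. If $p=\beta_j+1\ne\beta_{j+1}$, then $j$ is primed and $j+1$ is barred, so $u_{j+1}(p)$ has level~$0$ while $u_j(p)$ does not. This proves~\eqref{head}. In particular, $\tau_{j+1}\ge p$.

Split $J_j$ and $J_{j+1}$ into {\it heads}, formed by the letters with numbers at most $p$, and {\it tails}. Both tails lie in the set $U=\{v:u_j(p)\prec v\}$. This set has no letters of level~$0$, and by~\eqref{head} we have $u\prec v$ for all $u$ in the heads and all $v\in U$.

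Now replace the tails by any two chains in $U$ with the same two sizes, in either order. The new tuple again occurs in~\eqref{signed}. Its chosen defect is still $(j,p)$, because the conditions for $(j',p')$ with $p'<p$, or with $p'=p$ and $j'>j$, do not involve the tails. The two sizes are distinct, and interchanging them changes the sign of $\tau$. Finally, the tails commute with the heads and are fixed by $\si$. Therefore, the sum over all choices of the tails contains as a factor the commutator of two coefficients of $A_U(z)$. It vanishes by Lemma~\ref{l:chains}(i).

So only tuples without defects remain. For such a tuple, $\tau_{j+1}>\tau_j$. Indeed, if $J_j\ne\emptyset$, this holds because $(j,\tau_j)$ is not a defect. If $J_j=\emptyset$, it holds because $\tau_{j+1}\ge\beta_j=\tau_j$ and $\tau$ is a permutation. Hence $\tau$ is the identity, and $|J_j|=j-\beta_j=\#\{i:j_i<j\}$.

Let $T(j,i)$ be the $i$th largest letter of $J_j$. Then (N1) says that the $J_j$ are chains, (N2) says that there are no defects, and (N3), (N4) are the conditions at the barred and primed positions. This proves~\eqref{key}.

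\smallskip
{\it Positivity.} Collect the nests with given levels of all cells; they have the same value of $\varkappa$. Put $g(j,i)=k(j-i)-\lev T(j,i)$. Conditions (N1) and (N2) mean exactly that $g$ weakly increases in $i$ and in $j$, and that the labels of two adjacent cells with equal values of $g$ satisfy the tableau inequality. Cells $(j,i)\le(j',i')$ of $\Theta_\la$ are connected inside $\Theta_\la$ through $(j',i)$, so $g$ is order-preserving on $\Theta_\la$.

Each set $\theta_m=g^{-1}(m)$ is a skew diagram. To see this, let $(j,i)\le(j',i')$ lie in $\theta_m$. If $j\le j_{i'}$, then $i<i'$, and in $\Theta_\la$ we have
$$
(j,i)\le(j_{i'},i'-1)\le(j_{i'}+1,i')\le(j',i').
$$
By (N3) and (N4), the function $g$ strictly increases at the middle step, a contradiction. Hence $j>j_{i'}$. So the rectangle spanned by the two cells lies in $\Theta_\la$, and therefore in $\theta_m$.

Finally, suppose that $c=(j,i)$ precedes $c'=(j',i')$ in the reading order and $g(c)>g(c')$. Then $j\le j'$ and, since $g$ is order-preserving, $i>i'$. Thus
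$$
\lev T(c')-\lev T(c)=k(j'-j)+k(i-i')+g(c)-g(c')>k,
$$
and the corresponding generators commute. So we may sort the factors of $y_T$ by increasing $g$. It follows that the sum of $y_T$ over our nests is the product of the $L_{\theta_m,m}$ in increasing order of $m$, which lies in $\A^+$.
\end{proof}

\smallskip\noindent{\bf 6. Neighboring characters and the dominance order.}
For $r=1$, Proposition~\ref{prop:key} gives $F_a\in\A^+$. Hence $F_\al\in\A^+$ for all $\al\in\N^l$, and $\nabla^kW_\al$ is LLT-positive by Proposition~\ref{prop:words} and Lemma~\ref{l:llt}.

Now let $\al=(\ga,a,b,\delta)$ and $\al^+=(\ga,a+1,b-1,\delta)$, where $\ga$ has $s$ entries, $b\ge1$, and $a\ge b-1$. Since $n(\al^+)=n(\al)-1$, the stable normalization supplies precisely the factor $q$ in $S_{(a,b)}=F_{(a,b)}-qF_{(a+1,b-1)}$. By Proposition~\ref{prop:words} and~\eqref{Fal},
\beq\label{step}
\nabla^k(W_{\al^+}-W_\al)=q^{-n(\al)}\ev\Bigl(\si^{s+2}(F_\delta)\;\si^s(-S_{(a,b)})\;F_\ga\Bigr).
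\eeq
If $a=b-1$, this vanishes by Lemma~\ref{l:normal}. If $a\ge b$, then $-S_{(a,b)}\in\A^+$ by Proposition~\ref{prop:key}. In both cases, \eqref{step} is LLT-positive.

The dominance order is generated by the pairs of partitions $\mu=R_{ij}\nu$ with $i<j$; see \cite[Sec.~I.1]{Mac}. For such a pair, move one unit from the $j$th entry of $\nu$ to the $(j-1)$th entry, then from the $(j-1)$th entry to the $(j-2)$th one, and so on up to the $i$th entry. At the first step, $(a,b)=(\nu_{j-1},\nu_j)$. At each of the other steps, $(a,b)=(\nu_{h-1},\nu_h+1)$ with $i<h<j$. So~\eqref{step} applies every time. Summing up, we conclude that $\nabla^k(W_\mu-W_\nu)$ is LLT-positive for all $\mu\ge\nu$.

By \cite{GH}, the Schur coefficients of each of the three summands in
$$
\nabla^ke_n=\nabla^k(W_{(n)}-W_\mu)+\nabla^k(W_\mu-W_\nu)+\nabla^kW_\nu,\qquad n=|\mu|,
$$
lie in $\N[q^{\pm1},t]$. The left-hand side equals $\ev(F_n)$ and contains no negative powers of $q$. Hence neither do the summands. This completes the proof of Theorem~\ref{th:main}.

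\section{The key identity in more detail}\label{sec:more}

The proof above used Proposition~\ref{prop:key} only for $r\le2$. We now state what it gives in general, and then return to the stable characters.

\subsection{Parabolic Hall--Littlewood polynomials}

For a partition $\la$ with $r$ parts, put
$$
B_{[\la]}=\prod_{i<j}(1-qR_{ij})\,B_{\la_1}\cdots B_{\la_r}.
$$
Up to conjugation by $\omega$, these are the operators of Shimozono and Zabrocki \cite{SZ}. The function $B_{[\la^1]}\cdots B_{[\la^m]}1$ is a $q$-analog of $\omega(s_{\la^1}\cdots s_{\la^m})$, whose Schur coefficients are generalized Kostka polynomials.

\begin{theorem}\label{th:par}
Let $\la^1,\ldots,\la^m$ be partitions, in any order, such that $\la^i$ has $r_i$ parts and its smallest part is at least $r_i-1$. Then, for every $k\ge1$, the function
$$
(-1)^{\binom{r_1}2+\ldots+\binom{r_m}2}\;\nabla^kB_{[\la^1]}\cdots B_{[\la^m]}1
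$$
is LLT-positive. In particular, its Schur coefficients lie in $\N[q^{\pm1},t]$.
\end{theorem}

\begin{proof}
After the raising operators are expanded, all subscripts are nonnegative. So Proposition~\ref{prop:words} and~\eqref{Fal} give
$$
\nabla^kB_{[\la^1]}\cdots B_{[\la^m]}1=\ev\bigl(\si^{r_1+\ldots+r_{m-1}}(S_{\la^m})\cdots\si^{r_1}(S_{\la^2})\,S_{\la^1}\bigr).
$$
Now apply Proposition~\ref{prop:key} and Lemma~\ref{l:llt}.
\end{proof}

The two extreme cases of Theorem~\ref{th:par} were known. For $m=1$, it is the signed positivity of $\nabla^ks_{\la'}$, proved for all $\la$ in \cite{BHMPS}. For $r_1=\ldots=r_m=1$, it follows from \cite{HMZ} and~\eqref{shuffle}.

\subsection{Further properties of the stable characters}

The smallest and the largest partitions of $n$ give familiar functions. We have $W_{(1^n)}=q^{-\binom n2}\widetilde H_{(n)}$, so $\nabla W_{(1^n)}=\widetilde H_{(n)}$ is the generating function of the major index. By Haiman's theorem \cite{Haiman}, $\nabla W_{(n)}=\nabla e_n$ is the Frobenius series of the diagonal coinvariant ring.

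\begin{corollary}
The Schur coefficients of $\nabla W_\mu$ increase coefficientwise along the dominance order, from those of $\sum_\tau q^{\maj\tau}s_{\sh\tau}$ (the sum over all standard tableaux with $n$ cells) to those of the Frobenius series of the diagonal coinvariant ring.
\end{corollary}

For $q=1$, the algebra $\A$ is commutative and $\ev$ is multiplicative, so $\nabla W_\mu$ becomes $\prod_i\nabla e_{\mu_i}$. It is natural to ask whether $\nabla W_\mu$ is the Frobenius series of a fusion product of the diagonal coinvariant rings of ${\mathfrak S}_{\mu_1},{\mathfrak S}_{\mu_2},\ldots$, with Theorem~\ref{th:main} coming from surjections between such products. We do not prove this; our theorem concerns only characters.

Let $\mu(j)$ be the partition of $n$ with $\lfloor n/j\rfloor$ parts equal to $j$ and at most one smaller part. It dominates every partition of $n$ with parts at most $j$, whence $\mu(j+1)\ge\mu(j)$. The polynomials $\langle\nabla W_{\mu(j)},e_n\rangle$ are, up to conventions, those proposed in \cite{BDZ} as a filtration of the $q,t$-Catalan numbers.

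\begin{corollary}
The polynomials $\langle\nabla W_{\mu(j)},e_n\rangle$, $j=1,\ldots,n$, increase coefficientwise from $q^{\binom n2}$ to the $q,t$-Catalan number $\langle\nabla e_n,e_n\rangle$.
\end{corollary}

\subsection{Examples}\label{sec:ex}

Let $k=1$. The first pair for which the compositional shuffle theorem does not directly suffice is $(3,1)>(2,2)$. Here $W_{31}-W_{22}=-q^{-2}s_{22}$, which for $q=1$ equals $h_3h_1-h_2^2$. On the other hand, for $q=1$ and $\ga\models4$ with $l$ parts, $C_\ga=(-1)^{l}h_{\ga_1}\cdots h_{\ga_l}$. So the difference is not a combination of the $C_\ga$ with coefficients in $\N[q^{\pm1}]$.

A $(2,2)$-nest has four cells and $\varkappa=1$. Its levels in the reading order are $(0,1,0,1)$ or $(0,1,0,2)$. These two cases contribute $t^2(s_{31}+qs_{211})$ and $t^3(s_{211}+qs_{1111})$ to~\eqref{step}, respectively.

The table lists the differences for all covering relations with $2\le n\le4$. We write $[m]=q^{m-1}+q^{m-2}t+\ldots+t^{m-1}$.

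\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|l|}
\hline
$\mu$&$\nu$&\multicolumn{1}{c|}{$\nabla W_\mu-\nabla W_\nu$}\\
\hline
$2$&$11$&$t\,s_{11}$\\
\hline
$21$&$111$&$t\,(s_{21}+q\,s_{111})$\\
\hline
$3$&$21$&$t\,([2]s_{21}+[3]s_{111})$\\
\hline
$211$&$1111$&$t\,(s_{31}+q\,s_{22}+(q+q^2)s_{211}+q^3s_{1111})$\\
\hline
$22$&$211$&$t\,(q\,s_{31}+(q^2+t)s_{22}+(q^2+q^3+qt)s_{211}+(q^4+q^2t)s_{1111})$\\
\hline
$31$&$22$&$t^2(s_{31}+[2]s_{211}+qt\,s_{1111})$\\
\hline
$4$&$31$&$t\,([3]s_{31}+([4]+qt)s_{22}+([5]+[4]+qt[2])s_{211}$\\
&&$\qquad{}+([6]+qt[3])s_{1111})$\\
\hline
\end{tabular}
\end{center}

\end{document}
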